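\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rate}{\mathcal{R}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\sd}{\Sigma\Delta}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Compressed sensing at the Kolmogorov entropy:\\ memoryless encoders, polynomial-time decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-sparse vector in the unit ball of $\R^N$ can be described to accuracy $\eps$ with about $k\log_2(N/k)+k\log_2(1/\eps)$ bits. Noise-shaping converters for compressed sensing spend on the order of $k\log(N/k)\log(1/\eps)$ bits, a product in place of a sum. We show that the sum can be attained from $O(k\log(\ee N/k))$ nonadaptive measurements, with every bit computed from a single sample and with a polynomial-time decoder. For any fixed $\eta>0$, one such converter recovers all sparse signals from $(1+\eta)k\log_2(1/\eps)+O_\eta(k\log(\ee N/k))$ bits. This is the optimal order, and it gives the optimal exponent of error decay. A randomized version comes within a factor $1+\eta$ of the Kolmogorov entropy itself when $\eps$ is small, uniformly in $k$ and $N$. We also encode weak $\ell_p$ balls at the optimal order. Finally, we prove that the product is unavoidable if the sampling is Gaussian, the encoder does not know the matrix, and the recovery is stable with a constant factor. The sum therefore comes at a price in stability, and we determine that price for encoders that store linear forms modulo one.
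\end{abstract}

\section{Introduction}

An analog-to-information converter (AIC) turns a signal into a bit-stream by way of a small number of linear measurements. Saab, Wang and Y{\i}lmaz \cite{SWY} asked for an AIC that samples compressively, is simple on the acquisition side, and produces a bit-stream nearly as short as Kolmogorov's entropy allows. For $k$-sparse vectors in the unit ball of $\R^N$ and a small accuracy $\eps$, the entropy is essentially
\begin{equation}\label{eq:sum}
k\log_2(N/k)+k\log_2(1/\eps),
\end{equation}
with one term for the positions and one for the amplitudes. The converter of \cite{SWY} uses on the order of $k\log N\log(1/\eps)$ bits. We show that \eqref{eq:sum} is attainable, and we explain why the method of \cite{SWY} cannot attain it. The model is as follows.

\medskip\noindent{\bf Signals:} The main class is $\Sigma_k^*$, the set of $k$-sparse vectors in the Euclidean unit ball $B_2^N$. We also treat approximately sparse vectors.

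\medskip\noindent{\bf Compressive sampling:} The samples are $y=\Phi x+e$. The $m\times N$ matrix $\Phi$, with rows $\phi_i$, is fixed in advance, and $e$ is noise.

\medskip\noindent{\bf Quantization and encoding:} We merge these stages into one map from $y$ to a string of $\Rate$ bits. Our constructions use only the following maps.

\begin{defn}
An encoder is \emph{memoryless} if each of its bits is either a \emph{digit bit} $\lfloor gy_i\rfloor \bmod 2$ or a \emph{threshold bit} $\mathbf 1\{|y_i|>\tau\}$. The index $i$, the gain $g$ and the threshold $\tau$ of each bit are fixed before the signal is seen.
\end{defn}

Some restriction of this kind is needed to make the problem meaningful. An unrestricted encoder could recover $x$ from $y$ and then describe $x$ directly.

\medskip\noindent{\bf Reconstruction:} The decoder knows the design and computes an estimate $\hat x$ from the bits. The distortion $\Dist$ on a class of signals is the supremum of $\|x-\hat x\|_2$ over the class, with $e=0$.

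\subsection{Definitions and notation}
Throughout, $1\le k\le N$, $\log$ is the natural logarithm, and
\[
L:=\log(\ee N/k).
\]
We write $x_S$ for the vector that agrees with $x$ on $S$ and vanishes elsewhere. The vector $x_{[K]}$ keeps the $K$ entries of $x$ that are largest in magnitude, and $\sigma_K(x):=\|x-x_{[K]}\|_1$. We measure the departure from the sparse, noiseless model by
\[
\nu_k(x,e):=\frac{\sigma_k(x)}{\sqrt k}+\sqrt k\,\|e\|_\infty .
\]
The ball $B_{w\ell_p}$ consists of the vectors whose $j$th largest magnitude is at most $j^{-1/p}$ for every $j$. The distance from $a\in\R$ to the nearest integer is $\|a\|_\T$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_\eta,c_\eta$ may depend on $\eta$.

\subsection{Main contributions}
Here is the main theorem for exactly sparse signals. Section~\ref{sec:main} allows tails and noise.

\begin{thm}\label{thm:intro}
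Fix $0<\eta<1$. For all $k$, $N$ and $0<\eps\le 1/2$ there are two AICs, each with $m\le C_\eta kL$ samples, a memoryless encoder and a polynomial-time decoder, with the following properties.
\begin{enumerate}[(i)]
\item The first recovers every $x\in\Sigma_k^*$ to accuracy $\eps$, and uses
\[
\Rate\le(1+\eta)\,k\log_2(1/\eps)+C_\eta\, k\log(\ee N/k)\quad\text{bits}.
\]
\item The second is randomized. It recovers each $x\in\Sigma_k^*$ to accuracy $\eps$ with probability at least $1-\eta$, and uses
\[
\Rate\le(1+\eta)\big(k\log_2(N/k)+k\log_2(1/\eps)\big)+C_\eta k\quad\text{bits}.
\]
\end{enumerate}
\end{thm}

\begin{remark}[{\bf Optimal exponent}]
Part (i) gives
\[
\Dist\le(\ee N/k)^{C_\eta}\,2^{-(1-\eta)\Rate/k}\qquad\text{on }\Sigma_k^*.
\]
The corresponding decay in \cite{SWY} is $2^{-c\Rate/(k\log N)}$. No encoder has decay faster than $2^{-\Rate/k}$.
\end{remark}

\begin{remark}[{\bf No loss in rate}]
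By Proposition~\ref{prop:entropy}, the rate in (ii) is at most $1+2\eta$ times the Kolmogorov entropy once $\eps\le\eps_0(\eta)$, whatever $k$ and $N$ are. To first order, quantizing compressive samples separately is thus as efficient as the best encoder with direct access to $x$.
\end{remark}

\begin{remark}[{\bf The price of stability}]
The converter of \cite{SWY} has error $\eps+C\sigma_k(x)/\sqrt k$ even when the tail is much larger than $\eps$. Theorem~\ref{thm:lower} shows that, with Gaussian sampling, this guarantee forces $\Rate\ge ckL\log(1/\eps)$ on every encoder that does not know $\Phi$. So the logarithmic factor in the exponent of \cite{SWY} is necessary in that setting. Theorem~\ref{thm:stable} interpolates between the product and the sum.
\end{remark}

\begin{remark}[{\bf Coarse quantization}]
Our encoders tolerate an error of $c_\eta\eps/\sqrt k$ in each sample. They can therefore run digitally behind any front end of that accuracy, such as a one-bit $\sd$ modulator applied to each held sample. The analog circuit then needs no precise comparator. The encoder uses the block layout of $\Phi$, but none of its random entries.
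\end{remark}

\begin{remark}[{\bf Limitations}]
Our matrices are designed for the task, and their construction is probabilistic. We do not obtain the upper bounds for Gaussian $\Phi$. We do not know whether the coefficient $1+\eta$ of $k\log_2(N/k)$ is possible for all signals simultaneously. The constants are large, and the degree of the polynomial running time grows as $\eta\to0$.
\end{remark}

\subsection{Roadmap}
Section~\ref{sec:entropy} computes the benchmark, and Section~\ref{sec:prior} reviews earlier results. Section~\ref{sec:scheme} outlines the converter. The full statements appear in Section~\ref{sec:main}. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{The encoding problem and its entropy bound}\label{sec:entropy}

The Kolmogorov entropy $H_\eps(\Sigma_k^*)$ is the base-two logarithm of the least number of Euclidean $\eps$-balls that cover $\Sigma_k^*$. Covering each coordinate subspace separately gives $H_\eps(\Sigma_k^*)\le k\log_2\frac{N}{k\eps}+Ck$. Since leading constants matter here, we record the standard volume bound in a precise form that also covers randomized encoders.

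\begin{prop}\label{prop:entropy}
Let $0<\eps\le1/4$. Suppose that a possibly randomized code of $\Rate$ bits reproduces each $x\in\Sigma_k^*$ to accuracy $\eps$ with probability at least $1/2$. Then
\[
\Rate\ge(1-8\eps^2)\,k\log_2(N/k)+k\log_2(1/\eps)-Ck .
\]
\end{prop}

\begin{proof}
Draw a uniformly random support of size $k$, and give it independent entries uniform on $[\frac1{2\sqrt k},\frac1{\sqrt k}]$. If two such vectors lie in one $\eps$-ball, their supports satisfy $|S'\setminus S|\le u:=8\eps^2k$. A ball therefore meets at most $2^k(\ee N/u)^u\le C^k(N/k)^u$ supports. Conditionally on any support, it has probability at most $(C\eps)^k$, by comparison of volumes. Each ball thus has probability at most $(C\eps)^k(k/N)^{k-u}$. For some value of the random seed, $2^{\Rate}$ balls have total probability at least $1/2$.
\end{proof}

\section{Relevant prior work}\label{sec:prior}

\subsection{Scalar quantization}
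The multiplicative rate penalty of rounding compressive samples is discussed in \cite{GFR}. Rounding $CkL$ Gaussian samples to precision $\eps$ uses $O(kL\log(1/\eps))$ bits. Keeping only signs gives error of order $k/m$ up to logarithms \cite{JLBB,MM}; see \cite{CMY} for recent lower bounds for approximately sparse signals.

Binning of quantizer cells was explored by Pai \cite{Pai}. Boufounos \cite{Bou} proved that $O(k\log(N/\eps))$ dithered digit bits of Gaussian samples determine all sparse signals to accuracy $\eps$. That result assumes a consistent reconstruction and provides no efficient algorithm. Our digit bits are his quantizer, and the coarse-to-fine unwrapping in Proposition~\ref{prop:l2} follows the hierarchical idea of \cite{Bou2}.

\subsection{Noise shaping and feedback}
$\sd$ quantization of fixed order gives polynomial error decay \cite{GLPSY}, and the encoding stage of \cite{SWY} makes the decay exponential in the number of bits. Distributed noise shaping \cite{CG,HS} and adaptive thresholds \cite{BFNPW} give exponential decay without an encoding stage. For signals of unknown support, the exponents in these works are at best of order $\Rate/(kL)$. For $\ell_p$ and weak $\ell_p$ balls, the rates in \cite{CR,SWY} exceed the entropy by slowly growing factors.

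\subsection{Designed matrices}
The closest earlier result is that of Bakshi, Jaggi, Cai and Chen \cite{BJCC}. Their very fast decoder recovers each \emph{fixed} sparse signal, with high probability, from $O(k\log(N/\eps))$ bits. Theorem~\ref{thm:intro} makes such a guarantee uniform, and in the non-uniform case it gives the exact leading constant. For integer signals, syndromes of algebraic codes are efficient \cite{ACS}, but they do not tolerate the fractional parts of real entries.

A uniform scheme for exactly sparse real signals can be assembled by finding the support from $O(k^2\log N)$ signs \cite{ABK} and then measuring the amplitudes. Its overhead is quadratic in $k$. To our knowledge, no earlier nonadaptive scheme with scalar quantization has a uniform guarantee, a polynomial-time decoder and a rate of the order \eqref{eq:sum} for all parameters.

We borrow several tools. Separate tests for the support and the amplitudes appear in \cite{GNJN,FGM}. Lemma~\ref{lm:isolate} is a variant of the expander arguments of \cite{BGIKS,IR}, and halving the sparsity with summable errors is used in \cite{PS}. Exhaustive search within small groups is Forney's concatenation principle \cite{For}. The group testing calculation in Proposition~\ref{prop:support} is classical \cite{Sebo,AJS}. The lower bound uses the geometric superposition of \cite{DIPW}, with rotations replacing the linearity on which that argument relies.

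\section{Encoding compressive samples one at a time}\label{sec:scheme}

\noindent{\bf Compressive sampling.} The matrix is a stack of four parts: support tests, small Vandermonde blocks on random groups of coordinates, expander matrices, and dense $\pm1$ rows. All entries lie in $[-1,1]$.

\medskip\noindent{\bf Quantization and encoding.} The support tests use threshold bits. All other samples are stored through \emph{phases}. The phase of $y_i$ with gain $g\ge0$ and depth $b$ consists of the digit bits
\[
\lfloor 2^sgy_i\rfloor\bmod 2,\qquad s=1,\dots,b.
\]
These bits determine $gy_i$ modulo one to within $2^{-b-1}$. Suppose that $g|e_i|\le2^{-b-1}$. Then, for any vector $w$ that it knows, the decoder can compute a number $z$ with
\begin{equation}\label{eq:phase}
\big\|z-g\langle\phi_i,x-w\rangle\big\|_\T\le 2^{-b}.
\end{equation}
In this way the decoder measures its own residual, although the encoder has no feedback.

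\medskip\noindent{\bf Decoding.} The threshold bits give a set $S$ that contains most of the significant entries (Proposition~\ref{prop:support}). The Vandermonde phases then give most of the amplitudes on $S$, using almost exactly one stored bit per bit of amplitude (Proposition~\ref{prop:amp}). The residual now has $O(\eta k)$ large entries at unknown positions. The expander phases remove them at a cost proportional to their own entropy (Proposition~\ref{prop:outliers}). Amplitude recovery and outlier removal are repeated on finer and finer scales, with the same samples and larger gains. Finally, the dense rows convert the resulting $\ell_1$ bound into an $\ell_2$ bound (Proposition~\ref{prop:l2}).

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
For every $0<\eta<1$ there are $C_\eta,c_\eta>0$ such that the following holds for all $k\le N$ and $0<\eps\le1/2$. Call $(x,e)$ \emph{admissible} if $x\in B_2^N$ and $\nu_k(x,e)\le c_\eta\eps$.
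\begin{enumerate}[(i)]
\item There are a matrix $\Phi\in[-1,1]^{m\times N}$ with $m\le C_\eta kL$, a memoryless encoder with
\[
\Rate\le(1+\eta)k\log_2(1/\eps)+C_\eta kL,
\]
and a decoder such that $\|x-\hat x\|_2\le\eps$ for all admissible $(x,e)$.
\item There is a random design of the same kind with
\[
\Rate\le(1+\eta)k\log_2\frac{N}{k\eps}+C_\eta k
\]
such that $\|x-\hat x\|_2\le\eps$ with probability at least $1-\eta$ for each fixed admissible $(x,e)$.
\end{enumerate}
Both decoders use at most $(2N)^{C_\eta}\log(1/\eps)$ arithmetic operations, together with $O(\log k)$ linear programs with $O(N)$ variables and constraints.
\end{thm}

The next converter needs no target accuracy and no bound on the noise.

\begin{thm}[progressive and stable encoding]\label{thm:stable}
Let $2\le A\le\ee N/k$. There are a matrix $\Phi\in\{0,\pm1\}^{m\times N}$ with $m\le CkL$ and an infinite sequence of layers of phases, each layer having at most $CkL$ bits, with the following property. From the first $T$ layers, a decoder running in time polynomial in $N$ and $T$ returns $\hat x$ with
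\[
\|x-\hat x\|_2\le CA^{-T}+CA\,\nu_k(x,e)\qquad\text{for all }x\in B_2^N,\ e\in\R^m .
\]
\end{thm}

For $\eps\le1/A$, making the first term at most $\eps$ takes $O(kL\log(1/\eps)/\log A)$ bits. The choice $A=2$ gives the product rate, and $A=\ee N/k$ gives the order of the entropy.

\begin{cor}[encoding the weak $\ell_p$ ball]\label{cor:wlp}
Let $0<p<1$ and $1\le\log_2N\le\Rate\le N$. There is an AIC with a memoryless encoder of at most $\Rate$ bits and a polynomial-time decoder such that
\[
\Dist\le C_p\Big(\frac{\log(\ee N/\Rate)}{\Rate}\Big)^{1/p-1/2}\qquad\text{on }B_{w\ell_p}.
\]
\end{cor}

This matches the entropy lower bound \cite{Kuhn} throughout the stated range of $\Rate$.

\begin{thm}[the price of stability]\label{thm:lower}
Let $2\le k\le N$, $A\ge1$ and $0<\eps\le1/32$. Consider the guarantee
\begin{equation}\label{eq:guarantee}
\|x-\hat x\|_2\le\eps+A\,\sigma_k(x)/\sqrt k ,
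\end{equation}
and put $\Rate^*:=c\,kL\log(1/\eps)/\log(2A)$ for a sufficiently small absolute constant $c$.
\begin{enumerate}[(i)]
\item Let $\Phi$ be a random matrix, with any number of rows, such that $\Phi U$ has the law of $\Phi$ for every orthogonal $U$. Let $\omega$ be a seed independent of $\Phi$. Let
\[
\hat x=\Dec\big(\mathcal E(\Phi x,\omega),\Phi,\omega\big),
\]
where $\mathcal E$ and $\Dec$ are arbitrary measurable maps and $\mathcal E$ takes at most $2^{\Rate}$ values. If each $x\in B_2^N$ satisfies \eqref{eq:guarantee} with probability at least $3/4$, then $\Rate\ge\Rate^*$.
\item Let $\psi_1,\dots,\psi_n\in\R^N$ be arbitrary and let $b\ge1$ be an integer. Suppose that a decoder satisfies \eqref{eq:guarantee} for all $x\in B_2^N$ whenever it is given numbers $z_i$ with $\|z_i-\langle\psi_i,x\rangle\|_\T\le2^{-b}$. Then $nb\ge\Rate^*$.
\end{enumerate}
\end{thm}

Part (i) covers the converter of \cite{SWY} with Gaussian $\Phi$, after the samples are scaled to fit its input range. The decoder of Theorem~\ref{thm:stable} uses its bits only through \eqref{eq:phase}, with $b\le17$. Part (ii) therefore shows that, for $A\le1/\eps$, its trade-off has the optimal order among all such schemes.

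\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{Preliminaries}
A phase can be ruined by one large entry, but the damage does not grow with the size of that entry. The appropriate measure of size is therefore the \emph{capped mass}
\[
\mu_\Delta(h):=\sum_j\min\{1,|h_j|/\Delta\},\qquad\Delta>0 .
\]
Any set of coordinates on which $h$ has $\ell_1$ norm greater than $\Delta$ contributes at least $1$ to $\mu_\Delta(h)$. We also have
\begin{equation}\label{eq:cap}
\mu_\Delta(h)\le K+\sigma_K(h)/\Delta,\qquad\quad
\mu_\Delta(h)\le M\ \Longrightarrow\ \sigma_{\lfloor M\rfloor}(h)\le M\Delta .
\end{equation}
Since $\|v-v_{[K]}\|_1\le\|v-x_{[K]}\|_1$, pruning an estimate $v$ costs little:
\begin{equation}\label{eq:prune}
\|x-v_{[K]}\|_1\le2\|x-v\|_1+\sigma_K(x).
\end{equation}

\begin{lm}[isolation]\label{lm:isolate}
Let $0<\beta\le1$, and let $M\ge1$ and $d\ge20\beta^{-1}\log(\ee+4N/M)$ be integers. There is a $0/1$ matrix made of $d$ blocks of at most $CM/\beta$ rows, with exactly one $1$ per column in each block, that has the following property. Given $h$ and $\Delta$, call $j$ \emph{isolated} if $|\langle\phi,h\rangle-h_j|\le\Delta$ for at least $4d/5$ of the $d$ rows $\phi$ that contain $j$. If $\mu_\Delta(h)\le M$, then fewer than $\beta M$ indices fail to be isolated.
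\end{lm}

\begin{proof}
Put $\alpha=\beta/20$. Give each block $\lceil2\ee^2M/\alpha\rceil$ rows and place the ones independently and uniformly. Let $\mathcal N(X)$ be the set of rows that meet a set $X$ of columns. Suppose $|X|=n\le2M$, and expose the $dn$ ones of $X$ in turn. Each lands in an occupied row with conditional probability at most $\alpha n/(2\ee^2M)$. By the Chernoff bound, this happens more than $\alpha dn$ times with probability at most
\[
\Big(\frac{n}{2\ee M}\Big)^{\alpha dn}\le\Big(\frac n{2M}\ee^{-\alpha d}\Big)^n .
\]
The sum over all $X$ is at most $\sum_{n\ge1}(\ee/8)^n<1$. So we may fix a matrix with
\[
d|X|-|\mathcal N(X)|\le\alpha d|X|\qquad\text{whenever }|X|\le2M.
\]

Suppose that $J$ is a set of $\lceil\beta M\rceil\le M$ indices that are not isolated. Call a pair $(j,\phi)$, with $j\in J$ and $\phi$ a row containing $j$, \emph{bad} if $|\langle\phi,h\rangle-h_j|>\Delta$. There are more than $\beta Md/5=4\alpha dM$ bad pairs.

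At most $2(d|J|-|\mathcal N(J)|)\le2\alpha dM$ pairs have a row that contains a second element of $J$. The remaining bad pairs have distinct rows, and each of these rows carries capped mass at least $1$ outside $J$. Put $\omega_l=\min\{1,|h_l|/\Delta\}$. The number of remaining bad pairs is then at most
\[
\sum_{l\notin J}\omega_l\,\big|\mathcal N(\{l\})\cap\mathcal N(J)\big| .
\]
This expression is linear in $\omega$, and $\omega$ is a convex combination of indicators of sets $X$ with $|X|\le M$. For such an indicator it is at most $d|X\cup J|-|\mathcal N(X\cup J)|\le2\alpha dM$. So there are at most $4\alpha dM$ bad pairs, a contradiction.
\end{proof}

The next lemma is a randomized analogue of a redundant residue code.

\begin{lm}[residue code]\label{lm:residue}
Let $0<\delta<1/24$, $0<\beta<1/2$ and $\Gamma\ge1$. Suppose that
\begin{equation}\label{eq:residue}
2\Gamma\cdot2^d(24\delta)^{(1-2\beta)d}<1 .
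\end{equation}
There are $g_1,\dots,g_d\in[0,\delta]$ and an algorithm that, in $O(\Gamma d)$ operations, maps any $z\in\R^d$ to an integer $\hat a\in[-\Gamma,\Gamma]$ with the following property. If $a\in[-\Gamma,\Gamma]$ and $\|z_\ell-g_\ell a\|_\T\le2\delta$ for at least $(1-\beta)d$ indices $\ell$, then $|a-\hat a|\le2/\delta$.
\end{lm}

\begin{proof}
Draw the $g_\ell$ independently and uniformly. For an integer $n\ge1/\delta$, the number $g_\ell n$ is uniform on an interval of length at least $1$, so $\|g_\ell n\|_\T\le6\delta$ has probability at most $24\delta$. By \eqref{eq:residue} and a union bound, we can fix the $g_\ell$ so that every integer $n\in[1/\delta,2\Gamma]$ satisfies this inequality for fewer than $(1-2\beta)d$ indices.

Return any integer $\hat a\in[-\Gamma,\Gamma]$ with $\|z_\ell-g_\ell\hat a\|_\T\le3\delta$ for at least $(1-\beta)d$ indices, or $0$ if there is none. The integer obtained by rounding $a$ toward zero qualifies. By the choice of the $g_\ell$, any two qualifying integers differ by less than $1/\delta$.
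\end{proof}

\begin{lm}[groups]\label{lm:groups}
For $\eta,\kappa\in(0,1)$ there is $t_0=t_0(\eta,\kappa)$ with the following property. For every $k$ there are positive integers $B$ and $t\le t_0$ with $Bt\le(1+\eta)k$ such that, if at most $k$ items are placed independently and uniformly in $B$ groups, each item lies in a group of more than $t$ items with probability at most $\kappa$.
\end{lm}

\begin{proof}
Let $t'=\lceil9/(\eta^2\kappa)\rceil$ and $t_0=2t'/\eta$. If $k\le t_0$, take $B=1$ and $t=k$. Otherwise take $t=t'$ and $B=\lfloor(1+\eta)k/t\rfloor\ge(1+\eta/2)k/t$. The number of other items in the group of a given item has mean at most $(1-\eta/3)t$ and variance at most $t$. Apply Chebyshev's inequality.
\end{proof}

\subsection{The four decoding steps}
In this subsection $h=x-w$, where $w$ is any vector known to the decoder. Each procedure runs in the stated time on every input. Its output may be arbitrary when its hypotheses fail.

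\begin{prop}[removing outliers]\label{prop:outliers}
Let $1\le K\le N$ be an integer, $A\ge1$ and $E>0$. There are a $0/1$ matrix, independent of $E$, with at most $CK\log(\ee NA/K)$ rows, and one phase of depth $8$ per row, with the following property. Whenever
\[
\|h\|_1\le AE,\qquad\sigma_K(h)\le E,\qquad\|e\|_\infty\le E/(10K),
\]
the decoder finds $\hat h$ with $\|h-\hat h\|_1\le C_0E$, where $C_0:=2^{12}$. The time is polynomial in $N$ and $A$.
\end{prop}

\begin{proof}
Let $K_0\in[K,2K)$ be a power of two. For $0\le s\le\log_2K_0$ put
\[
K_s=2^{-s}K_0,\qquad\Delta_s=\frac{E}{K_s(s+1)^2}\ge\frac{E}{5K}.
\]
Starting with $h^0=0$, we construct estimates $h^s$ such that
\begin{equation}\label{eq:invariant}
\sigma_{K_s}(h-h^s)\le E+2^{11}\sum_{s'<s}K_{s'}\Delta_{s'}\le C_0E .
\end{equation}

Fix $s$ and let $v=h-h^s$. By \eqref{eq:cap}, $\mu_{\Delta_s}(v)\le M_s:=2C_0K_s(s+1)^2$. Take the matrix of Lemma~\ref{lm:isolate} with $M=M_s$, $\beta=K_s/(4M_s)$ and
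\[
d=\big\lceil C(s+1)^3\log(\ee NA/K)\big\rceil .
\]
Take the numbers $g_\ell$ of Lemma~\ref{lm:residue} with $\delta=2^{-8}$, $\beta=1/5$ and $\Gamma=4A(s+1)^2$. Both lemmas apply if $C$ is large. Use the gain $g_\ell/\Delta_s$ throughout block $\ell$. Since $\|e\|_\infty\le\Delta_s/2$, the relation \eqref{eq:phase} is available.

Suppose $j$ is isolated for $v$ at scale $\Delta_s$. The row of block $\ell$ that contains $j$ gives $g_\ell(\langle\phi,v\rangle+h^s_j)/\Delta_s$ modulo one to within $\delta$. For at least $4d/5$ blocks, this is $g_\ell h_j/\Delta_s$ to within $2\delta$. If also $|h_j|\le\Gamma\Delta_s=4AE/K_s$, then Lemma~\ref{lm:residue} gives $h_j$, and hence $v_j$, to within $\Delta':=2^9\Delta_s$. Each of the two conditions fails for fewer than $K_s/4$ indices. We thus obtain a vector $a$ with
\[
|a_j-v_j|\le\Delta'\quad\text{for }j\notin D,\qquad|D|<K_s/2 .
\]

Let $I$ index the $\min\{2K_s,N\}$ largest entries of $a$, and set $h^{s+1}=h^s+a_I$. We claim that
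\begin{equation}\label{eq:halving}
\|(v-a_I)_{D^c}\|_1\le\sigma_{K_s}(v)+4K_s\Delta' .
\end{equation}
The coordinates in $I\setminus D$ contribute at most $2K_s\Delta'$, which settles the case $2K_s\ge N$. Otherwise let $X$ index the $K_s$ largest entries of $v$. Since $|I\setminus(X\cup D)|\ge|X\setminus I|$, we can match each $j\in X\setminus(I\cup D)$ with a distinct $i\in I\setminus(X\cup D)$. From $|a_j|\le|a_i|$ we get $|v_j|\le|v_i|+2\Delta'$. So the coordinates outside $I\cup D$ contribute at most $\|v_{X^c}\|_1+2K_s\Delta'$, which proves \eqref{eq:halving}.

If $K_s\ge2$, then \eqref{eq:halving} gives \eqref{eq:invariant} for $s+1$. If $K_s=1$, then $D$ is empty and \eqref{eq:halving} gives $\|h-h^{s+1}\|_1\le(1+2^{11}\pi^2/6)E\le C_0E$. Step $s$ uses at most $CK2^{-s}(s+1)^7\log(\ee NA/K)$ rows, and these numbers sum to the stated bound.
\end{proof}

\begin{prop}[from $\ell_1$ to $\ell_2$]\label{prop:l2}
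Let $0<s\le N$ and $E>0$. There are a $\pm1$ matrix, independent of $E$, with at most $Cs\log(\ee N/s)$ rows, and one phase of depth $17$ per row, with the following property. Whenever $\|h\|_1\le E$ and $\|e\|_\infty\le E/(64\sqrt s)$, the decoder finds $\hat h$ with $\|h-\hat h\|_2\le E/\sqrt s$. It solves one linear program for each integer $j\ge0$ with $4^j<s$.
\end{prop}

\begin{proof}
For each integer $1\le s'\le N$ there is a $\pm1$ matrix $\Psi$ with $n\le Cs'\log(\ee N/s')$ rows such that
\begin{equation}\label{eq:rip}
\tfrac12\|v\|_2\le\tfrac1n\|\Psi v\|_1\le\tfrac1{\sqrt n}\|\Psi v\|_2\le2\|v\|_2\qquad\text{for all $s'$-sparse }v.
\end{equation}
Indeed, take independent random signs. The last inequality is the restricted isometry property \cite{BDDW}. For a fixed unit vector $v$, Khintchine's inequality gives $\mathbb E\frac1n\|\Psi v\|_1\ge1/\sqrt2$. By sub-Gaussian concentration, $\frac1n\|\Psi v\|_1\ge0.6$ except with probability $\ee^{-cn}$. A union bound over $\frac1{20}$-nets of the sparse unit spheres gives the first inequality.

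We construct $h^j$ with $\|h^j\|_1\le E$ and $\|h-h^j\|_2\le r:=2^{-j}E$. We start with $h^0=0$ and stop once $4^j\ge s$. In step $j$ take $s'=\min\{N,2^{12}4^j\}$. If $\|v\|_1\le2E$ and $v$ is split into blocks of $s'$ entries in decreasing order of magnitude, the Euclidean norms of the blocks after the first sum to at most $r/32$. Hence \eqref{eq:rip} gives
\begin{equation}\label{eq:rip2}
\tfrac1{\sqrt n}\|\Psi v\|_2\le2\|v\|_2+\tfrac r{16},\qquad
\tfrac1n\|\Psi v\|_1\ge\tfrac12\|v\|_2-\tfrac{5r}{64}.
\end{equation}

Use the gain $g=2^{-12}/r$, for which $g\|e\|_\infty\le2^{-18}$. Put $u=g\Psi(h-h^j)$. By \eqref{eq:phase} the decoder has $z_i\in[-\frac12,\frac12)$ with $\|z_i-u_i\|_\T\le2^{-17}$. If $|u_i|\le1/4$, then $|z_i-u_i|\le2^{-17}$. Otherwise $|z_i-u_i|\le3|u_i|\le12u_i^2$. Since $\|u\|_2\le3gr\sqrt n$ by \eqref{eq:rip2},
\[
\tfrac1n\big\|z/g-\Psi(h-h^j)\big\|_1\le\frac r{32}+\frac{108\,r}{2^{12}}\le\frac r{16}.
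\]
By linear programming, find $h^{j+1}$ with $\|h^{j+1}\|_1\le E$ that satisfies this bound in place of $h$. Then $\frac1n\|\Psi(h-h^{j+1})\|_1\le r/8$, and \eqref{eq:rip2} gives $\|h-h^{j+1}\|_2\le13r/32<r/2$. The total number of rows is at most $C\sum_{4^j<s}4^j\log(\ee N/4^j)\le Cs\log(\ee N/s)$.
\end{proof}

\begin{prop}[positions]\label{prop:support}
For $\eta,\theta\in(0,1)$ there are $c_1,C_1>0$ with the following property. Let $\Delta>0$, and consider the pairs $(x,e)$ with $\sigma_k(x)\le c_1k\Delta$ and $\|e\|_\infty\le c_1\Delta$. Using rows with entries in $[-1,1]$ and one threshold bit per row, the decoder can find in polynomial time a set $S$ with
\begin{equation}\label{eq:support}
|S|=k,\qquad\mu_\Delta(x_{S^c})\le\theta k ,
\end{equation}
in either of the following senses:
\begin{enumerate}[(i)]
\item for all such pairs, with at most $C_1kL$ rows;
\item for each such pair with probability at least $1-\eta$, with at most $(1+\eta)^2k\log_2(N/k)+C_1k$ rows.
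\end{enumerate}
\end{prop}

\begin{proof}
In both cases we find a set $S_0$ and obtain $S$ by deleting or adding arbitrary indices until the size is $k$.

(i) Put $\beta=\theta/5$ and $\tau=\beta\Delta/5$. For small $c_1$ we have $\sigma_k(x)\le\beta k\tau$ and $\|e\|_\infty\le\tau$. Apply Lemma~\ref{lm:isolate} with $M=2k$ and with $\beta/2$ in place of $\beta$. Fewer than $\beta k$ indices fail to be isolated for $x$ at scale $\tau$. Use the threshold $3\tau$, and let $S_0$ consist of the indices for which a majority of the rows containing them return $1$.

An isolated index belongs to $S_0$ if $|x_j|>5\tau$, and does not if $|x_j|\le\tau$. Hence $|S_0|\le k+2\beta k$, and
\[
\mu_\Delta(x_{S_0^c})\le\beta k+5k\tau/\Delta+\sigma_k(x)/\Delta\le3\beta k .
\]
Deleting at most $2\beta k$ indices gives \eqref{eq:support}.

(ii) Put $\kappa=\eta\theta/11$ and take $t_0,B,t$ from Lemma~\ref{lm:groups}. Let $H_2$ be the binary entropy function. Choose $0<\zeta<1/4$ and then an integer $\Lambda$ such that
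\[
4t_0H_2(2\zeta)+2\zeta\le\frac{\eta}{1+\eta},\qquad
\Lambda\ge\max\Big\{\frac{3t_0}{\kappa},\frac6{\kappa\zeta}\Big\}.
\]
Assume $c_1\le\Lambda^{-2\Lambda-1}$.

\emph{The threshold.} Let $\tau=\Delta\Lambda^{-2i}$ with $i$ uniform on $\{1,\dots,\Lambda\}$. Then $\|e\|_\infty\le\tau$. Let $X$ consist of those indices of the $k$ largest entries for which $|x_j|\ge\Lambda\tau$. The intervals $(\tau/\Lambda,\Lambda\tau)$ for different $i$ are disjoint, so a given $|x_j|$ lies in the chosen one with probability at most $1/\Lambda$. Counting separately the leading entries in this interval, the leading entries below it, and the tail, we get
\begin{equation}\label{eq:gray}
\mathbb E\,\mu_\tau(x_{X^c})\le3k/\Lambda\le\kappa k/t_0 .
\end{equation}

\emph{The tests.} Place the $N$ coordinates independently and uniformly in $B$ groups. Put $n=\lceil Nt_0/(\kappa k)\rceil$. Choose $C_2>0$ with $(t_0+1)2^{t_0-C_2/4}\le\kappa/2$, and give each group
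\[
r=\big\lceil(1+\eta)t(\log_2n+C_2)\big\rceil
\]
independent rows. A row includes each coordinate of its group independently with probability $1-2^{-1/t}$, with an independent coefficient uniform on $[-1,1]$. Use the threshold $2\tau$. The total number $Br$ of rows is as claimed.

A subset $Y$ of a group \emph{predicts} the bit $1$ exactly for the rows that include an element of $Y$. In each group with at most $n$ coordinates, the decoder searches for a smallest $Y$, of size at most $t$, that mispredicts at most $\zeta r$ bits. Let $S_0$ be the union of the sets found. The search takes polynomial time because $t\le t_0$.

\emph{A clean group.} Call a group \emph{clean} if it has at most $n$ coordinates, at most $t$ of them lie in $X$, and $x_{X^c}$ has $\ell_1$ norm at most $\tau$ on it. Let $X_0$ be its intersection with $X$. We claim that, conditionally on $\tau$ and the groups, the decoder returns $X_0$ with probability at least $1-\kappa$.

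A row that misses $X_0$ returns $0$. A row that meets $X_0$ can return $0$ only if $|\langle\phi,x\rangle|\le3\tau$, which has probability at most $3/\Lambda$. By Markov's inequality, $X_0$ mispredicts at most $\zeta r$ bits except with probability $\kappa/2$. If the decoder nevertheless returns $Y\ne X_0$, then $|Y|\le|X_0|$, and the predictions of $Y$ and $X_0$ differ on at most $2\zeta r$ rows.

Fix $Y\ne X_0$ with $|Y|\le|X_0|$. Put $u=|Y\setminus X_0|$ and $v=|X_0\setminus Y|\ge\max\{u,1\}$. The two predictions differ on a given row with probability
\[
2^{-|X_0|/t}(1-2^{-u/t})+2^{-|Y|/t}(1-2^{-v/t})\ge1-\tfrac12\big(2^{-u/t}+2^{-v/t}\big)\ge1-2^{-u^*/t},
\]
where $u^*=\max\{u,1/4\}$. For $u=0$ the last step uses $\frac12(1+2^{-1/t})\le1-\frac1{4t}$. The probability that they differ on at most $2\zeta r$ rows is therefore at most
\[
2^{H_2(2\zeta)r-(1-2\zeta)ru^*/t}\le2^{-ru^*/((1+\eta)t)}\le n^{-u}2^{-C_2/4}.
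\]
There are at most $2^tn^u$ sets $Y$ for each $u\in\{0,\dots,t\}$. The sum of these probabilities is at most $\kappa/2$, which proves the claim.

\emph{All groups.} A group with more than $t$ elements of $X$ contributes at most twice that number of elements to the symmetric difference $S_0\triangle X$. By Lemma~\ref{lm:groups}, such groups contribute at most $2\kappa k$ in expectation. Any other group contributes at most $2t$. At most $N/n\le\kappa k/t_0$ groups have too many coordinates. By \eqref{eq:gray}, on average at most $\kappa k/t_0$ groups carry too much of $x_{X^c}$. On average at most $\kappa B$ clean groups are decoded wrongly. Altogether $\mathbb E|S_0\triangle X|\le10\kappa k$.

Since $|X|\le k$, we delete at most $|S_0\setminus X|$ indices to form $S$. Thus
\[
\mu_\Delta(x_{S^c})\le|S_0\triangle X|+\mu_\tau(x_{X^c}).
\]
The right side has expectation at most $11\kappa k=\eta\theta k$. Markov's inequality completes the proof.
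\end{proof}

\begin{prop}[amplitudes]\label{prop:amp}
Let $0<\eta\le1/10$. There are $\theta\in(0,1)$ and $C_*,C'\ge1$, depending only on $\eta$, with the following property. For every $A\ge1$ there is a random matrix with entries in $[0,1]$, which determines a family of $k$-element sets called \emph{balanced}, such that:
\begin{enumerate}[(a)]
\item Each fixed set is balanced with probability at least $1-\eta$. If $\log A\ge C'L$, then with positive probability all sets are balanced.
\item For each $E>0$ one can assign a phase to each row, with at most
\begin{equation}\label{eq:stagecost}
(1+C\eta)k\log_2A+C\eta kL+C'k
\end{equation}
bits in total, so that the following holds with $\Delta=E/k$. Let $S$ be a known balanced set satisfying \eqref{eq:support}, and let $\|e\|_\infty\le\Delta/10$. Suppose that $\|x-w\|_1\le AE$ and that $w$ has at most $\theta k$ nonzero entries outside $S$. Then the decoder finds $w'$, again with at most $\theta k$ nonzero entries outside $S$, such that $\|x-w'\|_1\le C_*E$. The time is polynomial in $N$ and $A$.
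\end{enumerate}
\end{prop}

\begin{proof}
\emph{Constants.} Take $t_0,B,t$ from Lemma~\ref{lm:groups} with $\kappa=\eta^3/4$. Put $U=\lceil4t_0^2/\eta^3\rceil$ and $\theta=\eta^2/(4t_0)$. Consider the matrices
\[
V=\big((u_j/U)^p\big)_{0\le p<t,\ 1\le j\le t'},\qquad t'\le t\le t_0,
\]
where $u_1,\dots,u_{t'}$ are distinct elements of $\{1,\dots,U\}$. There are finitely many of them, and each has a rational left inverse. So there are positive integers $Q,C_3$, depending only on $\eta$, such that each $V$ admits an \emph{integer} matrix $W$ with $WV=QI$ and with absolute row sums at most $C_3$. Choose an integer $b$ with
\[
(1-2\eta)\big(b-\log_2(24C_3)\big)-1\ge(1-3\eta)b .
\]
Put
\[
\delta=C_32^{-b},\qquad\Gamma=A/\eta,\qquad d=\Big\lceil\frac{\log_2(4\Gamma)}{(1-3\eta)b}\Big\rceil .
\]
Then \eqref{eq:residue} holds with $\beta=\eta$. Let $g_1,\dots,g_d$ be given by Lemma~\ref{lm:residue}.

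\emph{The matrix.} Form $d$ tables. In each table, give every coordinate $j$ an independent uniform group in $\{1,\dots,B\}$ and an independent uniform color $u_j\in\{1,\dots,U\}$. For each table and group take the $t$ linear forms
\[
\sum_{j\text{ in the group}}(u_j/U)^p\,x_j,\qquad0\le p<t .
\]
In table $\ell$ use phases of depth $b$ and gain $g_\ell/(QC_3\Delta)$. The noise condition for \eqref{eq:phase} holds. These phases cost
\[
Btdb\le\frac{1+\eta}{1-3\eta}\,k\log_2A+C_\eta k
\]
bits. Let $K=\lfloor3\eta k\rfloor$. If $K\ge1$, append the matrix of Proposition~\ref{prop:outliers} for $K$ and $A$. Its phases cost at most $C\eta k(L+\log A)+Ck$ bits. This proves \eqref{eq:stagecost}.

\emph{Proof of (a).} Given $S$, call a group \emph{crowded} if it contains more than $t$ elements of $S$, or two elements of $S$ of the same color. Let $Z$ count the pairs $(j,\ell)$ with $j\in S$ for which the group of $j$ in table $\ell$ is crowded. Call $S$ balanced if $Z\le\eta^2kd/2$. We have
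\[
\mathbb EZ\le(\kappa+t_0^2/U)kd\le\eta^3kd/2,
\]
so Markov's inequality gives the first assertion. The count $Z$ depends on $kd$ independent group--color pairs, and changing one of them changes $Z$ by at most $t+1\le2t_0$. By McDiarmid's inequality, $S$ is unbalanced with probability at most $\exp(-\eta^4kd/(32t_0^2))$. There are at most $\ee^{kL}$ sets $S$, and $d\ge b^{-1}\log A$. A union bound gives the second assertion for large $C'$.

\emph{Proof of (b).} The residual satisfies $\mu_\Delta(h_{S^c})\le2\theta k$. Call a group \emph{usable} if it is not crowded and $h_{S^c}$ has $\ell_1$ norm at most $\Delta$ on it. In each table, at most $2\theta k$ groups violate the second condition. Those among them that are not crowded contain at most $2\theta kt_0=\eta^2k/2$ elements of $S$. Hence at most $\eta^2kd$ pairs $(j,\ell)$ with $j\in S$ have an unusable group. All but at most $\eta k$ indices $j\in S$ therefore lie in usable groups in at least $(1-\eta)d$ tables.

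Consider a usable group of table $\ell$, and let $X$ be its intersection with $S$. By \eqref{eq:phase}, the decoder has a vector
\[
z\equiv\frac{g_\ell}{QC_3\Delta}\Big(V(h_j)_{j\in X}+f\Big)+f'\pmod{\mathbb Z^t},
\qquad\|f\|_\infty\le\Delta,\quad\|f'\|_\infty\le2^{-b},
\]
where $V$ is determined by the colors of $X$. Because $W$ has integer entries, it can be applied to this congruence. We obtain
\[
\Big\|(Wz)_j-g_\ell\frac{h_j}{C_3\Delta}\Big\|_\T\le\frac\delta Q+C_32^{-b}\le2\delta\qquad(j\in X).
\]
The decoder computes $Wz$ in every group that is not crowded, and uses zeros in the others. For each $j\in S$ it applies Lemma~\ref{lm:residue} to the resulting $d$ numbers and multiplies the output by $C_3\Delta$. This defines a vector $a$ supported on $S$, with $|a_j|\le C_3\Gamma\Delta$.

At most $\eta k$ indices have $|h_j|>\Gamma\Delta=AE/(\eta k)$. Consequently $|a_j-h_j|\le2^{b+1}\Delta$ for all but at most $2\eta k$ indices of $S$. Outside $S$, at most $2\theta k\le\eta k$ entries of $h$ exceed $\Delta$ in magnitude, and the remaining ones have $\ell_1$ norm at most $E$. With $C_4=1+\max\{2^{b+1},C_3/\eta\}$ we conclude that
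\[
\sigma_K(h-a)\le C_4E,\qquad\|h-a\|_1\le AC_4E .
\]
Apply Proposition~\ref{prop:outliers} to $h-a$, with $C_4E$ in place of $E$. If $K=0$, no correction is needed. In either case we get $v$ with $\|x-v\|_1\le C_0C_4E$. Set $w'=v_S+(v_{S^c})_{[\lfloor\theta k\rfloor]}$. By \eqref{eq:cap}, \eqref{eq:prune} and \eqref{eq:support},
\[
\|x-w'\|_1\le(2C_0C_4+1)E=:C_*E.\qedhere
\]
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We assume $\eta\le1/10$ and prove the rate and probability bounds with $C\eta$ in place of $\eta$. Since $C$ is absolute, rescaling $\eta$ then gives the theorem. Take $\theta,C_*,C'$ from Proposition~\ref{prop:amp}. Let $C_5\ge C'$ be a large constant depending on $\eta$, and put
\[
F=\sqrt{\eta k}\,\eps,\qquad P=\frac{2\sqrt k}{F}=\frac2{\sqrt\eta\,\eps},\qquad T=\Big\lceil\frac{\log P}{C_5L}\Big\rceil .
\]
Let $\rho=\ee^{C_5L}$ in case (i) and $\rho=P^{1/T}$ in case (ii). In both cases $1<\rho\le\ee^{C_5L}$ and $\rho^T\ge P$. Put $A=C_*\rho$, and $F_q=F\rho^{T-q}$ for $0\le q\le T$.

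\emph{Decoding.} Apply the corresponding part of Proposition~\ref{prop:support} with $\Delta=F/(C_*k)$ to obtain $S$. Draw the matrix of Proposition~\ref{prop:amp} independently. In case (i), fix an outcome for which all sets are balanced. In case (ii), $S$ is balanced and satisfies \eqref{eq:support} with probability at least $1-2\eta$. Note that \eqref{eq:support} remains true when $\Delta$ is increased.

Start from $w=0$. Admissibility gives $\|x\|_1\le\sqrt k+\sigma_k(x)\le2\sqrt k\le F_0$. For $q=1,\dots,T$, apply Proposition~\ref{prop:amp}(b) with $E=F_q/C_*$, so that $AE=F_{q-1}$. By induction the $\ell_1$ error after stage $q$ is at most $F_q$. Finally, apply Proposition~\ref{prop:l2} with $E=F$ and $s=\eta k$. The resulting $\ell_2$ error is at most $F/\sqrt{\eta k}=\eps$. All the conditions on $\sigma_k(x)$ and $e$ used here follow from admissibility if $c_\eta$ is small.

\emph{Rate.} By \eqref{eq:stagecost}, the $T$ stages use at most
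\[
(1+C\eta)k\log_2(\rho^T)+T(C\eta kL+C''k)
\]
bits, where $C''$ depends on $\eta$ but not on $C_5$. Since $T\le1+\log P/(C_5L)$ and $L\ge1$, a large $C_5$ gives
\[
T(C\eta kL+C''k)\le C\eta kL+C''k+\eta k\log_2P .
\]
The final step uses at most $C\eta kL+Ck$ bits. In case (ii) we have $\rho^T=P$, so all the phases together use at most
\[
(1+C\eta)k\log_2(1/\eps)+C\eta k\log_2(N/k)+C_\eta k
\]
bits. In case (i) we have $\rho^T\le P\ee^{C_5L}$, which adds at most $C_\eta kL$. Adding the threshold bits of Proposition~\ref{prop:support} gives the two rate bounds.

All stages use the same rows, and $\log A\le C_\eta L$. Hence $m\le C_\eta kL$, and each stage takes at most $(2N)^{C_\eta}$ operations.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stable}]
Put $E_q=\sqrt kA^{-q}$ and $C_6=2C_0+1$. Call $q\ge0$ \emph{reliable} if $20\nu_k(x,e)\le A^{-q}$. The reliable indices form an initial segment. Starting with $w_0=v_0=0$, we construct $k$-sparse vectors $w_q$ and vectors $v_q$ such that, for reliable $q$,
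\[
\|x-w_q\|_1\le C_6E_q,\qquad\|x-v_q\|_2\le C_6A^{-q}.
\]
These bounds hold for $q=0$, and the second one holds there even if $0$ is not reliable.

If $q\ge1$ is reliable, then $h=x-w_{q-1}$ satisfies $\|h\|_1\le C_6AE_q$ and $\sigma_K(h)\le E_q$, where $K=\min\{2k,N\}$. Moreover $\|e\|_\infty\le E_q/(20k)$. Layer $q$ applies Proposition~\ref{prop:outliers} with the parameters $K$, $C_6A$, $E_q$, and prunes the result by \eqref{eq:prune} to obtain $w_q$. It then applies Proposition~\ref{prop:l2} with $s=k$ and $E=C_6E_q$ to obtain $v_q$. All layers use the same rows. Each has at most $CkL$ bits, since $\log A\le L$.

The decoder does not know which layers are reliable. It sets $\hat x_0=0$, and puts $\hat x_q=v_q$ if $\|v_q-\hat x_{q-1}\|_2\le2C_6A^{1-q}$ and $\hat x_q=\hat x_{q-1}$ otherwise. By induction, $\hat x_q=v_q$ for reliable $q$. Let $q^*$ be the largest reliable index not exceeding $T$, or $0$ if there is none. The later steps move the estimate by at most $4C_6A^{-q^*}$ in total, so $\|x-\hat x_T\|_2\le5C_6A^{-q^*}$. Either $q^*=T$, or $A^{-q^*}<20A\nu_k(x,e)$.
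\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:wlp}]
Put $E_j=C_p2^{j(1-1/p)}$, with $C_p$ so large that $\sigma_{2^j}(x)\le E_j$ and $\|x\|_1\le E_0$ on $B_{w\ell_p}$. Let $k=2^J\le N$. Start with $w_0=0$. For $j=1,\dots,J$, apply Proposition~\ref{prop:outliers} to $x-w_{j-1}$ with
\[
K=\min\{2^{j+1},N\},\qquad A=2^{1/p}C_6,\qquad E=E_j,
\]
and prune to $2^j$ entries. By induction this gives a $2^j$-sparse $w_j$ with $\|x-w_j\|_1\le C_6E_j$. Proposition~\ref{prop:l2} with $s=k$ then gives $\ell_2$ error $O_p(k^{1/2-1/p})$. The number of bits is
\[
O_p\Big(\sum_{j\le J}2^j\log(\ee N/2^j)\Big)=O_p\big(k\log(\ee N/k)\big).
\]
Take for $k$ the largest power of two not exceeding $c_p\Rate/\log(\ee N/\Rate)$, with $c_p$ small enough that at most $\Rate$ bits are used. If this quantity is less than $1$, then $\hat x=0$ already satisfies the claimed bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

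We hide one sparse vector at each of $T$ scales and show that the bits must reveal all of them.

The Gilbert--Varshamov argument, applied to signed indicator vectors, gives a set $\mathcal V$ of unit vectors with pairwise distances at least $1/2$, with $|\mathcal V|\ge2$ and $\log_2|\mathcal V|\ge ckL$. We may take each of them to have $\lfloor k/2\rfloor$ nonzero entries and to vanish in the first coordinate. Put
\[
\rho=\frac1{50A},\qquad a_t=\frac{\rho^t}4,\qquad
T=1+\Big\lfloor\frac{\log(1/(32\eps))}{\log(50A)}\Big\rfloor\ge\frac{\log(1/\eps)}{2\log(50A)} .
\]
Then $\eps\le a_t/8$ for $0\le t<T$. In each part it suffices to bound the number of bits below by $\frac18T\log_2|\mathcal V|$.

\begin{proof}[\bf Proof of (i)]
Let $v_0,\dots,v_{T-1}$ be uniform on $\mathcal V$, independent of each other and of $(\Phi,\omega)$. Let $\mathbf e_1$ be the first coordinate vector, and put $\alpha_t=(\sum_{s<t}a_s^2)^{1/2}$. Let $O_t$ be the rotation of the plane spanned by $\mathbf e_1$ and $v_t$ that fixes the orthogonal complement and satisfies
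\[
\alpha_{t+1}O_t\mathbf e_1=\alpha_t\mathbf e_1+a_tv_t .
\]
Put $U_0=I$ and $U_{t+1}=U_tO_t$. Then $U_t$ depends only on $v_0,\dots,v_{t-1}$. Define the signal and its codeword by
\[
x=\sum_{t<T}a_tU_tv_t,\qquad\xi=\mathcal E(\Phi x,\omega).
\]
By induction, $\sum_{s<t}a_sU_sv_s=\alpha_tU_t\mathbf e_1$. In particular $\|x\|_2=\alpha_T\le1$, and
\[
U_t^\top x=\alpha_t\mathbf e_1+a_tv_t+f_t,\qquad f_t=\sum_{t<s<T}a_sO_t\cdots O_{s-1}v_s .
\]
In the rotated coordinates, all the coarser scales have collapsed into a single entry.

Next we check that the finer scales form a small tail. Each $O_i$ changes a unit vector by a vector of Euclidean norm at most $2$ with at most $k$ nonzero entries. Therefore $\|O_t\cdots O_{s-1}v_s\|_1\le(1+2(s-t))\sqrt k$. Summing over $s$ gives
\[
\|f_t\|_2\le2\rho a_t,\qquad\sigma_k(U_t^\top x)\le\|f_t\|_1\le4\rho a_t\sqrt k .
\]

Now $\Phi x=(\Phi U_t)(U_t^\top x)$. Conditionally on all the $v_s$, the pair $(\Phi U_t,\omega)$ has the law of $(\Phi,\omega)$. So \eqref{eq:guarantee}, applied to the signal $U_t^\top x$, shows that with probability at least $3/4$
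\[
\big\|\Dec(\xi,\Phi U_t,\omega)-\alpha_t\mathbf e_1-a_tv_t\big\|_2\le\eps+4A\rho a_t+2\rho a_t<\frac{a_t}4 .
\]
Since $\mathcal V$ is $\frac12$-separated, $v_t$ can be determined from $(\xi,\Phi,\omega,v_0,\dots,v_{t-1})$ with error probability at most $1/4$. Fano's inequality yields
\[
I(\xi;v_t\mid\Phi,\omega,v_0,\dots,v_{t-1})\ge\log_2|\mathcal V|-H_2(1/4)-\tfrac14\log_2(|\mathcal V|-1)\ge\tfrac18\log_2|\mathcal V| .
\]
The last step holds for every $|\mathcal V|\ge2$, since $H_2(1/4)<0.82$. By the chain rule, these $T$ mutual informations sum to at most the entropy of $\xi$, which is at most $\Rate$.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Suppose that $2^{nb}<|\mathcal V|^T$. Divide the torus $(\R/\mathbb Z)^n$ into cubes of side $2^{-b}$. By the pigeonhole principle there are distinct sequences $(v_t)$ and $(v_t')$ in $\mathcal V^T$ such that
\[
h=\sum_{t<T}a_t(v_t-v_t')\in B_2^N
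\]
satisfies $\|\langle\psi_i,h\rangle\|_\T\le2^{-b}$ for all $i$. The input $z=0$ is then valid both for the signal $h$ and for the signal $0$. Hence \eqref{eq:guarantee} gives $\|h\|_2\le2\eps+A\sigma_k(h)/\sqrt k$.

Let $t$ be the first index with $v_t\ne v_t'$. The vector $v_t-v_t'$ is $k$-sparse, so
\[
\|h\|_2\ge a_t/2-3\rho a_t,\qquad\sigma_k(h)/\sqrt k\le3\rho a_t .
\]
Together these inequalities give $\frac12\le\frac14+6A\rho=0.37$, a contradiction.
\end{proof}

\end{document}
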